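\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\KM}{{\rm KM}}
\newcommand{\CC}{{\rm CC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\Refl}{{\rm Refl}}
\newcommand{\p}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}

\title[Separating the choice schemes of Kelley--Morse]{Models of Kelley--Morse separating the choice and dependent choice schemes of every length}
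\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the implications between the class choice schemes $\CC_\beta$ and the dependent choice schemes $\DC_\alpha$ over Kelley--Morse set theory $\KM$. Only the obvious ones hold. In particular, over $\KM$ with the full choice scheme, $\DC_\omega$ does not imply $\DC_{\omega_1}$, and dependent choice of all set lengths does not imply $\DC_\Ord$. Every failure is for a first-order formula, and can be arranged over the sets of any countable model of $\KM$. We also show that $\KM$ with the choice scheme does not prove that eventual domination is well-founded, and that the reflection principles for classes form a strict hierarchy.
\end{abstract}
\maketitle

\section{Introduction}

A model of second-order set theory has the form $\V=(V,\in,\mathcal S)$, where $V$ consists of the sets and $\mathcal S$ of the classes. We use lower-case letters for sets and upper-case letters for classes. A formula is \emph{first-order} if it has no class quantifiers, although it may have class parameters. The axioms of \emph{Kelley--Morse set theory} $\KM$ are $\ZFC$ for sets, extensionality for classes, replacement for class functions, the existence of a well-ordering of $V$ of type $\Ord$, and comprehension for all second-order formulas. Thus $\KM$ is to set theory what full second-order arithmetic ${\rm Z}_2$ is to arithmetic.

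The global well-ordering lets us choose sets. Choosing classes requires further axioms. Write $Z_x=\{y\mid\la x,y\ra\in Z\}$. A \emph{$\xi$-sequence of classes} is a class $X\subseteq\xi\times V$. For such an $X$, let $X\restrict\eta=X\cap(\eta\times V)$ and $X\concat Y=X\cup(\{\xi\}\times Y)$. Suppose that each of $\alpha,\beta$ is an ordinal or $\Ord$. The \emph{choice scheme} $\CC_\beta$ consists of the assertions
$$\forall\xi{<}\beta\,\exists X\,\varphi(\xi,X,A)\rightarrow\exists Z\,\forall\xi{<}\beta\,\varphi(\xi,Z_\xi,A),$$
and $\CC$ is $\CC_\Ord$. The \emph{dependent choice scheme} $\DC_\alpha$ consists of the assertions
$$\forall\xi{<}\alpha\,\forall X{\subseteq}\xi{\times}V\,\exists Y\,\varphi(\xi,X,Y,A)\rightarrow\exists Z\,\forall\xi{<}\alpha\,\varphi(\xi,Z\restrict\xi,Z_\xi,A).$$
We call such a $Z$ a \emph{$\varphi$-chain} of length $\alpha$.

Jensen showed that countable choice does not imply dependent choice in $\ZF$ (see \cite[Theorem 8.12]{Jech}). Separating the schemes is harder, because the counterexample has to be definable. Friedman, Gitman and Kanovei \cite{FGK} did this for ${\rm Z}_2$, using tree iterations of Jensen's forcing for a unique generic real, and they asked for the analogous result for $\KM$. Friedman and Gitman \cite{FG} then developed Jensen's forcing at an inaccessible cardinal of $L$ and obtained a model of $\KM+\CC$ in which $\DC_\omega$ fails. On the side of choice, Gitman, Hamkins and Johnstone \cite{GHJ} used a Mahlo cardinal to obtain a model of $\KM$ in which $\CC_\omega$ fails, and another in which $\CC_\beta$ holds for every ordinal $\beta$ but $\CC$ fails. Both failures are first-order.

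In arithmetic the only infinite length to consider is $\omega$. For classes there is a scheme for each length, and we know of no earlier model of $\KM+\CC$ which satisfies one of the infinite dependent choice schemes and not another. Failures of these schemes in other models of set theory without powerset are studied in \cite{GM}. In this article we settle all lengths at once.

Add a symbol $\infty$ above $\Ord$, and call the infinite regular cardinals, $\Ord$ and $\infty$ the \emph{regular lengths}. Say that a model of $\KM$ has \emph{type} $(\alpha,\beta)$ if
\begin{itemize}
\item $\DC_\gamma$ holds for all $\gamma<\alpha$, and $\DC_\alpha$ fails unless $\alpha=\infty$;
\item $\CC_\gamma$ holds for all $\gamma<\beta$, and $\CC_\beta$ fails unless $\beta=\infty$.
\end{itemize}
It is easy to see that every transitive model of $\KM$ has a type, and that a type consists of regular lengths $\alpha\leq\beta$ (Section~\ref{sec:schemes}). Our main result is that there are no other restrictions.

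\begin{theorem}\label{th:main}
Suppose that $\V$ is a countable model of $\KM+\DC_\Ord$ and that $\alpha\leq\beta$ are regular lengths of $\V$. Then $\V$ has an extension with the same sets which satisfies $\KM$ and has type $(\alpha,\beta)$. The failing instances of $\DC_\alpha$ and $\CC_\beta$ are given by first-order formulas.
\end{theorem}

No inner model and no large cardinal is involved, so we get the following.

\begin{theorem}\label{th:theories}
The sets of any countable model of $\KM$ can be equipped with classes so as to give a model of $\KM$ of any type $(\alpha,\beta)$ with $\alpha\leq\beta$ regular lengths. In particular, for any first-order theory $\Gamma$ in the language of set theory that is consistent with $\KM$:
\begin{enumerate}
\item $\KM+\Gamma+\CC$ does not prove $\DC_\omega$,
\item $\KM+\Gamma+\CC+\DC_\omega$ does not prove $\DC_{\omega_1}$,
\item $\KM+\Gamma+\CC+\forall\gamma\,\DC_\gamma$ does not prove $\DC_\Ord$,
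\item $\KM+\Gamma+\forall\gamma\,\DC_\gamma$ does not prove $\CC$.
\end{enumerate}
In each case a first-order instance is unprovable.
\end{theorem}

The situation in arithmetic is different, since ${\rm Z}_2$ proves dependent choice for $\Sigma^1_2$-formulas \cite[Theorem VII.9.2]{Simpson}.

When $\alpha=\omega$, our model refutes a familiar fact. For class functions $F,H\colon\Ord\to\Ord$, write $F<^*H$ if $F(\gamma)<H(\gamma)$ for all sufficiently large $\gamma$. By replacement there is no $<^*$-descending $\omega$-sequence. One usually concludes from this that $<^*$ is well-founded.

\begin{theorem}\label{th:domination}
If $\KM$ is consistent, then so is $\KM+\CC$ together with the assertion that some nonempty $\Sigma^1_1$-definable collection of functions $\Ord\to\Ord$ has no $<^*$-minimal member.
\end{theorem}

A precedent in $\ZF$ is Spector's measurable cardinal with an ill-founded ultrapower \cite{Spector}.

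The proof does not use Jensen's forcing. We add generic functions indexed by the nodes of a tree of height $\alpha$, together with one further class $T$ which correctly guesses their initial segments. The generic sequences turn out to be the only ones that $T$ guesses, and this makes the tree first-order definable. We then pass to a symmetric submodel in which the tree has no branch.

Several ingredients come from earlier work. The use of subtrees without branches as supports is Jensen's, and moving witnesses apart so that their supports do not combine into a branch is the idea behind the proof of countable choice in \cite{FGK}. The guessing class is modeled on the usual forcing for a Kurepa tree (see \cite{JechTrees}), and Lemma~\ref{lem:unique} adapts the standard argument for omitting a branch at a limit level. Symmetric extensions of arbitrary models of $\KM$ that add no sets appear in \cite{GHK}.

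The method has two limitations. Our first-order formulas use the class parameter $T$, whereas \cite{FGK} and \cite{GHJ} have parameter-free failures. The method also needs limit ordinals, so it gives nothing new for second-order arithmetic.

\section{The obvious implications}\label{sec:schemes}

\begin{proposition}[$\KM$]\label{prop:obvious}\
\begin{enumerate}
\item $\DC_\alpha$ implies $\CC_\alpha$, and each scheme implies its versions of smaller length.
\item Suppose that the ordinal $\lambda$ is not an infinite regular cardinal. If $\DC_\gamma$ holds for all $\gamma<\lambda$, then $\DC_\lambda$ holds. The same is true of $\CC$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) is immediate, as is (2) when $\lambda$ is zero or a successor. Otherwise let $\la\lambda_\eta\mid\eta<{\rm cf}(\lambda)\ra$ be increasing, continuous and cofinal in $\lambda$, with $\lambda_0=0$. Note that ${\rm cf}(\lambda)<\lambda$.

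For choice, each $\lambda_\eta$ has a sequence of witnesses, and $\CC_{{\rm cf}(\lambda)}$ collects these sequences. For dependent choice, every $\varphi$-chain of length $\lambda_\eta$ extends to one of length $\lambda_{\eta+1}$. To see this, apply $\DC_{\lambda_{\eta+1}}$ to the formula which first copies the given chain and then follows $\varphi$. Now use $\DC_{{\rm cf}(\lambda)}$ to choose such extensions one after another, taking unions at limits.
\end{proof}

So in a transitive model, the least lengths at which $\DC$ and $\CC$ fail are regular lengths $\alpha\leq\beta$, where we use $\infty$ if there is no failure.

To pass from Theorem~\ref{th:main} to Theorem~\ref{th:theories} we use the constructible hierarchy for classes, built over $V$ and a global well-ordering.

\begin{theorem}[{\cite{MM}; see also \cite[Chapter 2]{Williams}}]\label{th:L}
Every model $(V,\in,\mathcal S)$ of $\KM$ has a submodel $(V,\in,\mathcal S_0)$ of $\KM$ whose classes are well-ordered by a formula with a class parameter, in the sense that every nonempty definable collection of classes has a least member.
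\end{theorem}

Such a submodel satisfies $\DC_\Ord$. Indeed, there is at most one $\varphi$-chain of a given length which always takes the least possible class. These chains exist by induction on their length, because comprehension gives their unions.

\section{A tree and its automorphisms}\label{sec:tree}

Fix a countable model $\V=(V,\in,\mathcal S)$ of $\KM+\DC_\Ord$ and regular lengths $\alpha\leq\beta$ of $\V$. If $\alpha=\infty$, then $\V$ itself satisfies Theorem~\ref{th:main}, so assume $\alpha\leq\Ord$. We work in $\V$. The phrase ``fewer than $\Ord$'' means ``set-many'', and a family of classes is always understood to be coded by a single class.

A \emph{label} is a pair $(\mu,\lambda)$ of ordinals, and $\mu$ is its \emph{column}. A \emph{node} is a pair $i=(\nu,\sigma)$, where $\nu$ is an ordinal and $\sigma$ is a sequence of labels of length $\xi+1$ for some $\xi<\alpha$. We call $\nu$ the \emph{color} and $\xi$ the \emph{level} of $i$. The \emph{restrictions} of $i$ are the nodes $i|\eta=(\nu,\sigma\restrict(\eta+1))$ for $\eta\leq\xi$. Let $I$ be the class of all nodes. Let $I_\mu$ be the class of nodes all of whose labels lie in columns below $\mu$.

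A \emph{subtree} is a subclass of $I$ closed under restrictions. A \emph{branch} through a subtree $E$ consists of a color $\nu$ and a sequence $\sigma$ of labels of length $\alpha$ such that $(\nu,\sigma\restrict(\xi+1))\in E$ for all $\xi<\alpha$. If $\alpha=\Ord$, then $\sigma$ is a class. A subtree is \emph{branchless} if there is no branch through it.

\begin{definition}
A \emph{support} is a branchless subtree $E$ that is contained in some $I_\mu$. If $\beta\leq\Ord$, we also require that $E$ be a set of size less than $\beta$.
\end{definition}

The restrictions of a single node form a support, since $\alpha\leq\beta$.

\begin{lemma}\label{lem:union}
A union of fewer than $\alpha$ branchless subtrees is branchless. A union of fewer than $\alpha$ supports is a support.
\end{lemma}
\begin{proof}
Since $\alpha$ is regular, a branch through the union would have cofinally many of its nodes in one of the subtrees. It would then be a branch through that subtree. The columns remain bounded by replacement. The size remains below $\beta$ because $\beta\geq\alpha$ is regular.
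\end{proof}

Let $\G$ be the collection of all class bijections $\pi\colon I\to I$ such that $\pi$ preserves color and level, $\pi(i|\eta)=\pi(i)|\eta$, and $\pi[I_\mu]=I_\mu$ for all sufficiently large $\mu$. This is a definable group, and its members send supports to supports. We say that $\pi$ \emph{fixes} $E$ if it fixes every element of $E$.

Fix a partition $\la A_\tau\mid\tau\in\Ord\ra$ of $\Ord$ into proper classes. Given $\mu$, let $Q^\mu_\tau$ be the class of nodes whose last label lies in $\{\mu\}\times A_\tau$. The classes $Q^\mu_\tau$ for $\tau\in\Ord$ are disjoint from each other and from $I_\mu$. Any set of nodes meets only set-many of them.

\begin{lemma}\label{lem:shift}
Suppose that $E\subseteq I_\mu$ is a subtree. For all ordinals $\theta>\mu$ and $\tau$ there is $\pi_{\theta,\tau}\in\G$ which fixes $E$ and maps $I_\theta\setminus E$ into $Q^\mu_\tau\cap I_{\mu+1}$. It is definable uniformly from $E,\mu,\theta,\tau$.
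\end{lemma}
\begin{proof}
Well-order the labels in type $\Ord$, and let $D=(\theta+1)\times\Ord$. Given a color $\nu$ and a sequence $\sigma$ of labels of length less than $\alpha$, let
$$K=\{a\mid(\nu,\sigma\concat a)\in E\}\subseteq\mu\times\Ord.$$
Let $\rho_{\nu,\sigma}$ be the permutation of the labels which
\begin{itemize}
\item fixes the labels in $K$ and those outside $D$,
\item maps $(\theta\times\Ord)\setminus K$ increasingly onto $\{\mu\}\times A_\tau$,
\item maps $\{\theta\}\times\Ord$ increasingly onto $D\setminus(K\cup(\{\mu\}\times A_\tau))$.
\end{itemize}
The four classes in the last two clauses are proper, so this makes sense.

Define $\pi_{\theta,\tau}(\nu,\sigma)=(\nu,\sigma')$, where $\sigma'(\eta)=\rho_{\nu,\sigma\restrict\eta}(\sigma(\eta))$. Every $\sigma'$ arises from exactly one $\sigma$, which is found by recursion on $\eta$. So $\pi_{\theta,\tau}$ is a bijection. It commutes with restrictions and maps $I_{\mu'}$ onto itself for all $\mu'>\theta$.

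If $i|\eta\in E$, then the label of $i$ at $\eta$ is unchanged. If $i\in I_\theta$ and $i|\eta\notin E$, then that label is sent into $\{\mu\}\times A_\tau$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:apart}
Suppose that $E\subseteq I_\mu$ is a branchless subtree. For each $\tau$ in some class of ordinals, suppose that $F_\tau\subseteq I_{\theta_\tau}$ is a branchless subtree, where $\theta_\tau>\mu$, and let $F'_\tau=\pi_{\theta_\tau,\tau}[F_\tau]$. Then $E\cup\bigcup_\tau F'_\tau$ is a branchless subtree of $I_{\mu+1}$.
\end{lemma}
\begin{proof}
Each $F'_\tau$ is a branchless subtree of $I_{\mu+1}$, and $F'_\tau\setminus E\subseteq Q^\mu_\tau$. A branch through the union must have a node $i\notin E$, and this node lies in exactly one $Q^\mu_\tau$. Any higher node of the branch lies in some $F'_{\tau'}$. Then $i\in F'_{\tau'}\setminus E$, so $\tau'=\tau$. Hence the branch goes through $F'_\tau$, which is impossible.
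\end{proof}

\section{The forcing and its symmetric model}\label{sec:forcing}

A \emph{condition} is a set $p=(\delta_p,s_p,c_p,t_p)$ such that:
\begin{enumerate}
\item $\delta_p$ is an ordinal,
\item $s_p$ is a branchless subtree,
\item $c_p$ assigns to each $i\in s_p$ a function $c_p(i)\colon\delta_p\to\Ord$,
\item $t_p$ is a function with domain $\delta_p$.
\end{enumerate}
If $i\in s_p$ has color $\nu$ and level $\xi$, and $\gamma\leq\delta_p$, then the \emph{record} of $i$ at $\gamma$ is
$$R_p(i,\gamma)=\big\la\nu,\la c_p(i|\eta)\restrict\gamma\mid\eta\leq\xi\ra\big\ra.$$
We let $q\leq p$ if $\delta_q\geq\delta_p$, $s_q\supseteq s_p$, $t_q\supseteq t_p$, $c_q(i)\supseteq c_p(i)$ for all $i\in s_p$, and the following hold whenever $\delta_p\leq\gamma<\delta_q$:
\begin{enumerate}
\item[(a)] $R_q(i,\gamma)\in t_q(\gamma)$ for all $i\in s_p$;
\item[(b)] if $\alpha=\omega$, then $c_q(j)(\gamma)<c_q(i)(\gamma)$ whenever $j\in s_p$ and $i$ is a proper restriction of $j$.
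\end{enumerate}
This defines a class partial order $\p$. Clause (b) is included only for the sake of Theorem~\ref{th:domination}.

\begin{lemma}\label{lem:extend}\
\begin{enumerate}
\item For every $p$ and every node $i$, there is $q\leq p$ with $i\in s_q$.
\item For every $p$ and $\delta>\delta_p$, there is $q\leq p$ with $\delta_q=\delta$ such that the values $c_q(i)(\delta_p)$ for $i\in s_p$ are distinct and $t_q(\delta_p)=\{R_p(i,\delta_p)\mid i\in s_p\}$.
\item If $\la p_\xi\mid\xi<\lambda\ra$ is descending and $\bigcup_\xi s_{p_\xi}$ is branchless, then the coordinatewise union of the $p_\xi$ is a lower bound. In particular, every descending sequence of length less than $\alpha$ has a lower bound.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add the restrictions of $i$ to $s_p$, and give the new nodes the constant function $0$ on $\delta_p$.

For (2), take an injection $h\colon s_p\to\Ord$. If $\alpha=\omega$, then $s_p$ has no infinite branch, so we can choose $h$ with $h(j)<h(i)$ whenever $i$ is a proper restriction of $j$. Keep $s_q=s_p$. For $\delta_p\leq\gamma<\delta$, put $c_q(i)(\gamma)=h(i)$ and $t_q(\gamma)=\{R_q(i,\gamma)\mid i\in s_p\}$.

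For (3), each instance of (a) or (b) is already verified by a member of the sequence. The last sentence follows from Lemma~\ref{lem:union}.
\end{proof}

Each $\pi\in\G$ acts on $\p$ as an order automorphism by
$$\pi p=(\delta_p,\pi[s_p],c_p\circ\pi^{-1},t_p).$$
We will add no sets, so names can be very simple. A \emph{name} is a class $\dot X\subseteq V\times\p$, and we let $\pi\dot X=\{(x,\pi p)\mid(x,p)\in\dot X\}$. A support $E$ \emph{supports} $\dot X$ if $\pi\dot X=\dot X$ for every $\pi\in\G$ that fixes $E$. A name is \emph{symmetric} if it has a support.

If $E$ supports $\dot X$, then $\pi[E]$ supports $\pi\dot X$. Given a family of names $\dot X_a$, the name
$$\{(\la a,y\ra,p)\mid(y,p)\in\dot X_a\}$$
is called their \emph{join}. If $E$ supports every $\dot X_a$, then it supports the join. In the other direction, a support of $\dot X$ also supports the obvious names for the sections and initial segments of $\dot X$.

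Let $G\subseteq\p$ be a filter meeting every dense class in $\mathcal S$. Put $\dot X_G=\{x\mid\exists p\in G\ (x,p)\in\dot X\}$ and
$$\N=\big(V,\in,\{\dot X_G\mid\dot X\text{ is symmetric}\}\big).$$
Every $X\in\mathcal S$ has the symmetric name $X\times\p$, so $\N$ extends $\V$.

We define forcing for formulas whose parameters are sets and symmetric names. Atomic statements about sets are forced exactly when they are true. We let $p\forces x\in\dot X$ if the conditions lying below some $r$ with $(x,r)\in\dot X$ are dense below $p$. Equality of classes is treated as an abbreviation, using extensionality. The connectives have their usual clauses. Finally, $p\forces\forall x\,\varphi(x)$ if $p\forces\varphi(x)$ for all $x\in V$, and $p\forces\forall X\,\varphi(X)$ if $p\forces\varphi(\dot X)$ for all symmetric $\dot X$.

For each formula, this relation is second-order definable in $\V$. By comprehension, all the dense classes needed in the usual induction belong to $\mathcal S$. So a statement holds in $\N$ exactly when a condition in $G$ forces it. Since each $\pi\in\G$ permutes the symmetric names, another induction gives
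$$p\forces\varphi(x,\dot X)\quad\text{if and only if}\quad\pi p\forces\varphi(x,\pi\dot X).$$

If $\alpha<\Ord$, then long descending sequences in $\p$ need not have lower bounds. We get around this by keeping only a copy of each strengthening, placed out of the way.

\begin{lemma}\label{lem:copy}
Suppose that $r\leq q$, that $\pi\in\G$ fixes the subtree $E$, and that $\pi[s_r\setminus E]\cap s_r=\emptyset$. Then there is a condition $q'$ below both $q$ and $\pi r$ such that $\delta_{q'}=\delta_r$, $s_{q'}=s_q\cup\pi[s_r]$, and $c_{q'}(i)=c_r(i)$ for all $i\in s_q$. In particular, $r$ and $\pi r$ are compatible.
\end{lemma}
\begin{proof}
Let $t_{q'}=t_r$, and let $c_{q'}$ agree with $c_r$ on $s_q$ and with $c_{\pi r}$ on $\pi[s_r]$. A node in both of these classes belongs to $E$ and is fixed by $\pi$, so the two definitions agree on it. The subtree $s_{q'}$ is branchless by Lemma~\ref{lem:union}. We have $q'\leq\pi r$ because $\delta_{q'}=\delta_{\pi r}$. We have $q'\leq q$ because (a) and (b) concern only nodes of $s_q$, and they hold for $r$. For the last sentence, take $q=r$.
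\end{proof}

Given a support $E\subseteq I_\mu$, a \emph{copying sequence over $E$} is a descending sequence of conditions $q_\xi$ built as follows. At step $\xi$ we choose
\begin{itemize}
\item any condition $r_\xi\leq q_\xi$,
\item any $\theta_\xi>\mu$ with $s_{r_\xi}\subseteq I_{\theta_\xi}$,
\item an ordinal $\tau_\xi$, not used before, with $Q^\mu_{\tau_\xi}\cap s_{r_\xi}=\emptyset$.
\end{itemize}
We let $\pi_\xi=\pi_{\theta_\xi,\tau_\xi}$ and obtain $q_{\xi+1}\leq q_\xi,\pi_\xi r_\xi$ from Lemma~\ref{lem:copy}. At limits we take unions. All the choices are choices of sets, so they can be made by recursion using the global well-ordering.

\begin{lemma}\label{lem:copying}
A copying sequence over $E$ can be continued for any set number of steps. If $r_\xi$ forces a statement whose names are all supported by $E$, then $q_{\xi+1}$ forces it too.
\end{lemma}
\begin{proof}
At a limit $\lambda$, the union of the subtrees built so far is contained in
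$$s_{q_0}\cup E\cup\bigcup_{\xi<\lambda}\pi_\xi[s_{r_\xi}].$$
This is branchless by Lemmas \ref{lem:apart} and~\ref{lem:union}, so Lemma~\ref{lem:extend}(3) applies. The second claim holds because $q_{\xi+1}\leq\pi_\xi r_\xi$ and $\pi_\xi$ fixes $E$.
\end{proof}

\begin{proposition}\label{prop:KM}
$\N\models\KM$.
\end{proposition}
\begin{proof}
The sets are those of $\V$, and the global well-ordering of $\V$ is a class of $\N$. Finitely many symmetric names have a common support, so it suffices to consider one class parameter $\dot A$, with support $E$.

For comprehension, the name $\{(x,p)\mid p\forces\varphi(x,\dot A)\}$ belongs to $\mathcal S$ and is supported by $E$. It names the class defined by $\varphi$.

For replacement, suppose that $p$ forces $\dot A$ to be a function, and let $a$ be a set. Build a copying sequence over $E$ starting from $p$, with one step for each $x\in a$. At that step, decide whether $\dot A(x)$ is defined and, if it is, decide its value. The final condition forces the image of $a$ to be a particular set of $V$. Such conditions are therefore dense below $p$.
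\end{proof}

\section{Uniqueness of the generic sequences}\label{sec:unique}

Let $T=\bigcup_{p\in G}t_p$, and for each node $i$ let $C_i=\bigcup\{c_p(i)\mid p\in G,\ i\in s_p\}$. By Lemma~\ref{lem:extend}, these are functions with domain $\Ord$, and $C_i\neq C_j$ for $i\neq j$. If $i$ has level $\xi$, let $B_i$ be the $(\xi+1)$-sequence $\la C_{i|\eta}\mid\eta\leq\xi\ra$. These classes have the names
\begin{align*}
\dot T&=\{(\la\gamma,t_p(\gamma)\ra,p)\mid\gamma<\delta_p\},\\
\dot C_i&=\{(\la\gamma,c_p(i)(\gamma)\ra,p)\mid i\in s_p,\ \gamma<\delta_p\},
\end{align*}
and $\dot B_i$, the join of the $\dot C_{i|\eta}$. For $\pi\in\G$ we have $\pi\dot T=\dot T$, $\pi\dot C_i=\dot C_{\pi(i)}$ and $\pi\dot B_i=\dot B_{\pi(i)}$. So all these names are symmetric.

\begin{definition}
A class $X$ is \emph{$(\nu,\xi)$-guessed} if it is a $(\xi+1)$-sequence of functions $\Ord\to\Ord$ and, for all sufficiently large $\gamma$,
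$$\big\la\nu,\la X_\eta\restrict\gamma\mid\eta\leq\xi\ra\big\ra\in T(\gamma).$$
\end{definition}

This is a first-order property with the parameter $T$. If $i$ has color $\nu$ and level $\xi$, then $B_i$ is $(\nu,\xi)$-guessed, by clause (a) applied to any $p\in G$ with $i\in s_p$. The key fact is that nothing else is guessed.

\begin{lemma}\label{lem:unique}
Suppose that $\xi<\alpha$, that $E$ supports $\dot X$, and that $p$ forces $\dot X$ to be $(\nu,\xi)$-guessed. Then there are $q\leq p$ and a node $i$ of color $\nu$ and level $\xi$ such that $q\forces\dot X=\dot B_i$. Moreover, any such $i$ belongs to $E$.
\end{lemma}
\begin{proof}
Call a node \emph{relevant} if it has color $\nu$ and level $\xi$. Suppose towards a contradiction that $p\forces\dot X\neq\dot B_i$ for every relevant $i$. By strengthening $p$, we may assume that it forces the guess to be correct at every $\gamma\geq\delta_p$.

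We build a single copying sequence over $E$, starting from $p$ and consisting of $\omega$ consecutive blocks. Let $p_n$ be the condition at the start of block $n$. This block has the following set-many steps.
\begin{enumerate}
\item There is one step at which we choose $r$ with $\delta_r>\delta_{p_n}$.
\item For each $\eta\leq\xi$ and $\gamma<\delta_{p_n}$, there is a step at which we choose $r$ deciding the value of $\dot X_\eta(\gamma)$.
\item For each relevant $i\in s_{p_n}$, there is a step at which we choose $r$ such that, for some $\eta\leq\xi$, some $\gamma<\delta_r$ and some ordinal $a\neq c_r(i|\eta)(\gamma)$, we have $r\forces\dot X_\eta(\gamma)=a$.
\end{enumerate}
Step (3) is possible because $p\forces\dot X\neq\dot B_i$. By Lemma~\ref{lem:copying}, the next condition in the sequence still forces $\dot X_\eta(\gamma)=a$. By Lemma~\ref{lem:copy}, it also assigns the same function to $i|\eta$ as $r$ does. So the disagreement is preserved.

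Let $q$ be the union of the whole sequence, and let $\delta=\delta_q=\sup_n\delta_{p_n}$. By (2), $q$ forces $\la\dot X_\eta\restrict\delta\mid\eta\leq\xi\ra$ to equal a particular set $x$. Every node of $s_q$ lies in some $s_{p_n}$, so (3) gives $\la\nu,x\ra\neq R_q(i,\delta)$ for every relevant $i\in s_q$. The same inequality is trivial for the other nodes of $s_q$. By Lemma~\ref{lem:extend}(2), some extension of $q$ forces
$$\dot T(\delta)=\{R_q(i,\delta)\mid i\in s_q\}.$$
This extension forces the guess at $\delta$ to be wrong, a contradiction.

For the last claim, suppose that $q\forces\dot X=\dot B_i$ with $i\notin E$. We may assume $i\in s_q$. Take $\mu$ with $E\subseteq I_\mu$, take $\theta>\mu$ with $s_q\subseteq I_\theta$, and take $\tau$ with $Q^\mu_\tau\cap s_q=\emptyset$. Let $\pi=\pi_{\theta,\tau}$. Then $\pi(i)\neq i$ and $\pi q\forces\dot X=\dot B_{\pi(i)}$. By Lemma~\ref{lem:copy}, $q$ and $\pi q$ have a common extension. It forces $\dot C_i=\dot C_{\pi(i)}$, which is impossible.
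\end{proof}

\section{Choice and dependent choice in the symmetric model}\label{sec:choice}

We first verify the schemes that should hold in $\N$.

\begin{lemma}\label{lem:CC}
$\N$ satisfies $\CC_\gamma$ for every $\gamma<\beta$. In particular, it satisfies $\CC$ if $\beta=\infty$.
\end{lemma}
\begin{proof}
Suppose that $p\forces\forall\xi{<}\gamma\,\exists X\,\varphi(\xi,X,\dot A)$, and let $E\subseteq I_\mu$ support $\dot A$. Let $D$ be the class of pairs $(\xi,r)$ such that $r\forces\varphi(\xi,\dot X,\dot A)$ for some symmetric $\dot X$. For each $\xi<\gamma$, the conditions $r$ with $(\xi,r)\in D$ are dense below $p$.

Using $\CC$ in $\V$, choose for each $(\xi,r)\in D$ such a name $\dot X_{\xi,r}$ and a support $F_{\xi,r}$ for it. Let $\theta(\xi,r)>\mu$ be least with $F_{\xi,r}\cup s_r\subseteq I_{\theta(\xi,r)}$.

Suppose first that $\beta\leq\Ord$, so that $\gamma$ is an ordinal. Build a copying sequence over $E$ of length $\gamma$, starting from any extension of $p$. At step $\xi$, choose $r_\xi$ with $(\xi,r_\xi)\in D$, and use $\theta_\xi=\theta(\xi,r_\xi)$. Since $\pi_\xi\dot A=\dot A$, the final condition forces $\varphi(\xi,\pi_\xi\dot X_{\xi,r_\xi},\dot A)$ for every $\xi<\gamma$. The subtree
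$$E\cup\bigcup_{\xi<\gamma}\pi_\xi[F_{\xi,r_\xi}]$$
is branchless by Lemma~\ref{lem:apart}, and it has size less than $\beta$. So it is a support, and it supports the join of the names $\pi_\xi\dot X_{\xi,r_\xi}$. Thus, densely below $p$, a symmetric name is forced to be a sequence of witnesses.

Now suppose that $\beta=\infty$. By recursion along the global well-ordering, assign distinct ordinals $\tau(\xi,r)$ to the pairs in $D$ so that $Q^\mu_{\tau(\xi,r)}\cap s_r=\emptyset$. Let $\pi^{\xi,r}=\pi_{\theta(\xi,r),\tau(\xi,r)}$. By Lemma~\ref{lem:apart},
$$E\cup\bigcup_{(\xi,r)\in D}\pi^{\xi,r}[F_{\xi,r}]$$
is a support. It supports the join $\dot Y$ of all the names $\pi^{\xi,r}\dot X_{\xi,r}$.

By Lemma~\ref{lem:copy}, each $r$ with $(\xi,r)\in D$ is compatible with $\pi^{\xi,r}r$. So if $p\in G$, then for each $\xi<\gamma$ the filter $G$ contains some $\pi^{\xi,r}r$. This condition forces $\varphi(\xi,\pi^{\xi,r}\dot X_{\xi,r},\dot A)$. Therefore every $\xi$ has a witness among the sections of $\dot Y_G$. In $\N$, comprehension and the global well-ordering now let us take the first such section for each $\xi$.
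\end{proof}

\begin{lemma}\label{lem:DC}
$\N$ satisfies $\DC_\gamma$ for every $\gamma<\alpha$.
\end{lemma}
\begin{proof}
Suppose that $p$ forces the hypothesis of $\DC_\gamma$ for $\varphi$ and $\dot A$. Using $\DC_\gamma$ in $\V$, choose for $\xi<\gamma$ descending conditions $q_\xi\leq p$, symmetric names $\dot Y_\xi$, and supports for these names, such that
$$q_\xi\forces\varphi(\xi,\dot Z^\xi,\dot Y_\xi,\dot A),$$
where $\dot Z^\xi$ is the join of the $\dot Y_\eta$ for $\eta<\xi$. The construction can always be continued. The earlier conditions have a lower bound by Lemma~\ref{lem:extend}(3), and $\dot Z^\xi$ is symmetric by Lemma~\ref{lem:union}.

For the same reasons, $\dot Z^\gamma$ is symmetric and the whole sequence has a lower bound. This lower bound forces $\dot Z^\gamma$ to be a $\varphi$-chain. We could have started below any extension of $p$, so $p$ forces that there is a chain.
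\end{proof}

We now turn to the failures.

\begin{lemma}\label{lem:notDC}
A first-order instance of $\DC_\alpha$ fails in $\N$.
\end{lemma}
\begin{proof}
Say that a $\xi$-sequence $X$ is \emph{good} if $X\restrict(\eta+1)$ is $(0,\eta)$-guessed for every $\eta<\xi$. Let $\varphi(\xi,X,Y,T)$ be the first-order formula
\begin{center}
``if $X$ is good, then $X\concat Y$ is $(0,\xi)$-guessed''.
\end{center}

Suppose that $\xi\leq\alpha$, that $E$ supports $\dot X$, and that $p$ forces $\dot X$ to be a good $\xi$-sequence. By Lemmas \ref{lem:unique} and~\ref{lem:extend}(3), we can choose for $\eta<\xi$ descending conditions $q_\eta\leq p$ and nodes $i_\eta\in E$, of color $0$ and level $\eta$, such that
$$q_\eta\forces\dot X\restrict(\eta+1)=\dot B_{i_\eta}.$$
If $\eta<\eta'$, then $q_{\eta'}$ forces $\dot C_{i_\eta}=\dot C_{i_{\eta'}|\eta}$, and so $i_\eta=i_{\eta'}|\eta$. Hence $\V$ has a sequence $\sigma$ of labels of length $\xi$ with $i_\eta=(0,\sigma\restrict(\eta+1))$ for all $\eta<\xi$.

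Suppose that $\xi<\alpha$. Let $j=(0,\sigma\concat a)$ for any label $a$. A lower bound of $p$ and the $q_\eta$ forces $\dot X\concat\dot C_j=\dot B_j$, which is $(0,\xi)$-guessed. By density, the hypothesis of $\DC_\alpha$ for $\varphi$ holds in $\N$.

Suppose instead that $\xi=\alpha$. Then $\sigma$ gives a branch through the support $E$, which is impossible. So $\N$ has no good $\alpha$-sequence. But a $\varphi$-chain of length $\alpha$ is good, by induction on the length of its initial segments. Hence there is no such chain in $\N$.
\end{proof}

\begin{lemma}\label{lem:notCC}
If $\beta\leq\Ord$, then a first-order instance of $\CC_\beta$ fails in $\N$.
\end{lemma}
\begin{proof}
For every $\nu<\beta$, there is a $(\nu,0)$-guessed class in $\N$. Suppose that $E$ supports $\dot Z$ and that some condition forces $\dot Z_\nu$ to be $(\nu,0)$-guessed for every $\nu<\beta$. By Lemma~\ref{lem:unique}, $E$ contains a node of each color $\nu<\beta$. This is impossible, since $E$ is a set of size less than $\beta$.
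\end{proof}

Proposition~\ref{prop:KM} and Lemmas \ref{lem:CC}--\ref{lem:notCC} prove Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:theories}]
Given a countable model of $\KM$, pass to the submodel of Theorem~\ref{th:L} and apply Theorem~\ref{th:main}. Neither step changes the sets, so $\Gamma$ is preserved. Items (1)--(4) are witnessed by the types $(\omega,\infty)$, $(\omega_1,\infty)$, $(\Ord,\infty)$ and $(\Ord,\Ord)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domination}]
Take $\V$ as given by Theorem~\ref{th:L}, and let $\alpha=\omega$ and $\beta=\infty$. Then $\N\models\KM+\CC$. In $\N$, consider the collection of functions $X_\xi$, where $\xi<\omega$ and $X$ is $(0,\xi)$-guessed. It is $\Sigma^1_1$-definable from $T$. By Lemma~\ref{lem:unique}, it consists exactly of the $C_i$ with $i$ of color $0$.

Given such an $i$, let $j$ be a node having $i$ as a proper restriction, and take $p\in G$ with $j\in s_p$. By clause (b), $C_j(\gamma)<C_i(\gamma)$ for all $\gamma\geq\delta_p$. So the collection has no $<^*$-minimal member.
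\end{proof}

\section{Reflection principles for classes}\label{sec:reflection}

Over $\ZFC^-$, that is, $\ZFC$ without powerset and with collection and the well-ordering principle, dependent choice of length $\omega$ is equivalent to reflection to transitive sets (see \cite{FGK}). The longer schemes correspond in the same way to reflection with closure.

For a regular length $\alpha\leq\Ord$, let $\Refl_\alpha$ be the following scheme. For every formula $\varphi$ and class $A$, there is a class $W$ such that:
\begin{enumerate}
\item $A$ is a section of $W$,
\item every sequence of sections of $W$ of length less than $\alpha$ is a section of $W$,
\item $\varphi$ and its subformulas are absolute between $(V,\in,\{W_x\mid x\in V\})$ and the universe.
\end{enumerate}

\begin{lemma}\label{lem:reflection}
Over $\KM$, the scheme $\Refl_\alpha$ is equivalent to $\CC+\DC_\alpha$.
\end{lemma}
\begin{proof}
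Assume $\Refl_\alpha$. Given an instance of $\DC_\alpha$, reflect the formula $\exists Y\,\varphi(\xi,X,Y,A)$ to some $W$. Define a chain recursively by taking, at each step, the first section of $W$ that works. By (2), the sequence built so far is always a section of $W$. By (3), a suitable next section exists. The argument for $\CC$ is the same, without the recursion.

Now assume $\CC+\DC_\alpha$, and fix $\varphi$ and $A$. Say that $W'$ \emph{closes} $W$ if the sections of $W'$ include $A$, the sections of $W$, all sequences of sections of $W$ of length less than $\alpha$, and a witness for each true subformula $\exists X\,\psi$ of $\varphi$ with class parameters among the sections of $W$. Here we write all class quantifiers as existential ones.

Every $W$ is closed by some $W'$. The sequences can be collected because each is determined by a set of indices, and the witnesses can be collected by $\CC$. Using $\DC_\alpha$, choose $W^\xi$ for $\xi<\alpha$ so that $W^\xi$ closes a class listing all sections of the earlier $W^\eta$. Let $W$ list all sections of all the $W^\xi$. Then (1) is clear, (2) holds because $\alpha$ is regular, and (3) follows by the Tarski--Vaught test.
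\end{proof}

\begin{corollary}\label{cor:reflection}
Suppose that $\V$ is a countable model of $\KM$ and $\alpha\leq\Ord$ is a regular length of $\V$. There is a model of $\KM+\CC$ with the same sets in which $\Refl_\gamma$ holds for every regular $\gamma<\alpha$ and $\Refl_\alpha$ fails.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:theories}, there is such a model of type $(\alpha,\infty)$. Apply Lemma~\ref{lem:reflection}.
\end{proof}

By a theorem of Marek (see \cite{GHJ}), every model of $\KM+\CC$ has the form $(V_\kappa,\in,P(V_\kappa))^M$, where $M\models\ZFC^-$ and $\kappa$ is inaccessible and the largest cardinal in $M$. First-order formulas over $V_\kappa$ are $\Delta_0$ in $M$, with $V_\kappa$ as a parameter. So in such a model $M$, dependent choice can first fail at any regular $\alpha\leq\kappa$, and it can do so for a $\Delta_0$-formula. The case $\alpha=\omega$ gives the failure of reflection asked for in \cite{FGK} and obtained in \cite{FG}, now assuming only the consistency of $\KM$.

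\section{Open Questions}

Our first-order counterexamples depend on the generic class $T$.

\begin{question}
Can a model of $\KM+\CC+\V$'s sets being those of $L$ satisfy $\DC_\gamma$ for every ordinal $\gamma$, while $\DC_\Ord$ fails for a first-order formula without class parameters?
\end{question}

The failure of a first-order instance of $\DC_\alpha$ is a $\Pi^1_2$-statement. By the axiom of choice, it cannot hold in a structure $(V_\delta,\in,V_{\delta+1})$ with $\delta$ a limit ordinal. So it is ruled out if $\Pi^1_2$-statements reflect to such structures.

\begin{question}
Does $\KM+\CC$, together with the reflection of $\Pi^1_1$-statements to structures $(V_\delta,\in,V_{\delta+1})$, prove the first-order instances of $\DC_\omega$?
\end{question}

No extension of the model of Theorem~\ref{th:domination} that has the same sets and satisfies replacement contains a $<^*$-descending $\omega$-sequence. An extension might still restore dependent choice by adding new guessed sequences that cannot be continued.

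\begin{question}
Does every countable model of $\KM+\CC$ have an extension with the same sets which satisfies $\KM+\DC_\omega$?
\end{question}

\end{document}
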